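\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\share}{{\curlyvee}}
\newcommand{\rl}[1]{\textsf{(#1)}}
\newcommand{\eval}[4]{#1 \vdash^{#2} #3 \Rightarrow #4}
\newcommand{\tj}[6][\kappa]{#2 \,|\, #3 \vdash_{#1} #4 : #5 \,|\, #6}
\newcommand{\Let}[3]{\mathsf{let}\ #1 = #2\ \mathsf{in}\ #3}
\newcommand{\Ite}{\mathsf{if}\ x\ \mathsf{then}\ e_1\ \mathsf{else}\ e_2}
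\newcommand{\Match}{\mathsf{match}\ x\ \mathsf{with}\ \leaf \to e_1;\ (x_1,x_2,x_3) \to e_2}

\title{A Short Soundness Proof for\\ Logarithmic Amortised Resource Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the soundness theorem for the type-and-effect system of Hofmann,
Leutgeb, Moser, Obwaller and Zuleger for \emph{logarithmic amortised complexity}. The difficulty
of the theorem lies in the rule for \textsf{let}, which lifts inequalities between sums of
logarithms to a larger context. We obtain this lifting from one instance of the concavity of the
logarithm. The argument has no use for the rule's disjunctive side condition, so the theorem
remains true when that condition is deleted. All other rules amount to substituting, discarding or
adding terms. The proof is self-contained and treats every rule.
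\end{abstract}

\section{Introduction}

The potential method of Sleator and Tarjan~\cite{ST85,Tarjan85} bounds the cost of a sequence of
operations by charging it to a potential stored in the data. Hofmann and Jost~\cite{HJ03} turned the
search for such potentials into a typing problem. Hofmann, Leutgeb, Moser, Obwaller and
Zuleger~\cite{HLMOZ} carried this approach over to the logarithmic potentials needed for splay
trees, and their system underlies the tool ATLAS~\cite{LMZ21}. Their main result is a
\emph{soundness theorem}: the potential of the input of a typed expression covers the cost of its
evaluation together with the potential of its value.

The proof in~\cite{HLMOZ} rests on an inequality between sums of logarithms. To establish it, the
authors normalise the coefficients, exponentiate, prove $(x+y)^r \geqslant x^r+y^r$ by
differentiation, and expand a product. This route requires \emph{each} non-zero coefficient on the
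larger side to dominate the coefficient on the smaller side, and their rule for \textsf{let}
carries a disjunctive side condition to that effect. The probabilistic extension~\cite{LMZ22}
imports this inequality. The recent generic system of Walch et al.~\cite{WMSZ26} makes the
required implication a premise of its rule for \textsf{let}, to be discharged for each class of
potentials.

We keep the customary frame of an induction over the rules and simplify the work inside it.
\begin{itemize}
\item We replace the analytic argument by one affine lower bound (Lemma~\ref{l:lift}). The lifted
  inequality then follows by taking a non-negative linear combination of two inequalities that the
  rule supplies.
\item Only the \emph{sum} of the coefficients enters this argument. The disjunctive side condition
  thus disappears from the proof, and may be removed from the type system.
\item We avoid expanding potentials rule by rule. Construction, matching and sharing are all
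  substitutions (Lemma~\ref{l:subst}), a view also taken in~\cite{WMSZ26}, and the judgements with
  and without costs are handled by a single inequality.
\end{itemize}
The complete proof consists of these two lemmas and four cases. It uses no result
of~\cite{HLMOZ} or its successors.

\paragraph*{Outline}
Section~\ref{s:stage} explains the idea. Sections~\ref{s:language} and~\ref{s:resource} fix the
language and the potentials. Section~\ref{s:system} contains the type system and the proof.
Section~\ref{s:linear} examines the side conditions for \textsf{let}. Related work is discussed in
Section~\ref{s:related}, and Section~\ref{s:conclusion} concludes.

\section{Setting the Stage}
\label{s:stage}

Consider $\Let{x}{e_1}{e_2}$. Potential that depends only on the variables of $e_1$, or only on those
of $e_2$, can be handed to the expression concerned. The problem is a mixed term $\log(z+s)$, in
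which $z$ measures the input of $e_1$ and $s$ measures trees reserved for $e_2$. A \emph{cost-free}
typing of $e_1$ knows nothing of $s$. It yields the left inequality below, where $y$ measures the
value of $e_1$, whereas we need the right one:
\[
  \sum_i p_i \log z_i \geqslant r \log y,
  \qquad\qquad
  \sum_i p_i \log (z_i+s) \geqslant r \log (y+s).
\]
As a function of $\log z$, the term $\log(z+s)$ lies above its tangent $\lambda \log z+\mu$ at
$z=y$, and both $\lambda$ and $\mu$ are non-negative. It therefore suffices to add $\lambda$ times the
left inequality to $\mu$ times the inequality $\sum_i p_i \geqslant r$.

\section{Core Language}
\label{s:language}

We work with the first-order language of~\cite{HLMOZ}. Its values are Booleans ($\Bool$), elements
of a base type ($\Base$) and binary trees ($\T$); products serve as argument lists. A tree is $\leaf$
or a node $(u,d,u')$ with subtrees $u,u'$ and a label $d$ of type $\Base$.

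\begin{definition}
With $\circ \in \{<,>,=\}$, \emph{expressions} are generated by
\begin{align*}
  e ::= {} & x \mid \mathsf{true} \mid \mathsf{false} \mid x_1 \circ x_2 \mid \leaf
             \mid (x_1,x_2,x_3) \mid f(x_1,\dots,x_n) \mid \Let{x}{e_1}{e_2} \\
           & {} \mid \Ite \mid \Match .
\end{align*}
A \emph{program} is a set of definitions $f(y_1,\dots,y_n)=e$.
\end{definition}

A \emph{substitution} $\sigma$ maps variables to values of their types; bound variables are taken to
be fresh. The big-step judgement $\eval{\sigma}{\ell}{e}{v}$ says that $e$ has value $v$ and that
its evaluation makes $\ell$ function calls. It is defined inductively as follows.
\begin{itemize}
\item The first six forms of expression have their evident value under $\sigma$, at cost $0$.
\item A conditional or a match has the cost and value of the branch selected by $x\sigma$. In the
  node branch, $x_1,x_2,x_3$ are bound to the components of $x\sigma$.
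\item If $\eval{\sigma}{\ell_1}{e_1}{w}$ and $\eval{\sigma[x \mapsto w]}{\ell_2}{e_2}{v}$, then
  $\eval{\sigma}{\ell_1+\ell_2}{\Let{x}{e_1}{e_2}}{v}$.
\item If $f(\vec y)=e$ is a definition and $\eval{\{\vec y \mapsto \vec x\sigma\}}{\ell}{e}{v}$,
  then $\eval{\sigma}{\ell+1}{f(\vec x)}{v}$.
\end{itemize}

\section{Resource Functions}
\label{s:resource}

Logarithms are binary. The \emph{size} and the \emph{rank} of a tree, the latter a variant of
Schoenmakers' potential~\cite{Schoenmakers93}, are given by $|\leaf|=\rk(\leaf)=1$ and
\begin{equation}
\label{eq:rank}
  |(u,d,u')| = |u|+|u'|, \qquad
  \rk((u,d,u')) = \rk(u)+\log|u|+\log|u'|+\rk(u').
\end{equation}

\begin{definition}
An \emph{index} for $m$ trees $\vec t=t_1,\dots,t_m$ is a non-zero vector
$A=(\vec a,c) \in \N^{m+1}$. Its value is $A(\vec t) := \sum_i a_i|t_i|+c \geqslant 1$. An
\emph{annotation} $Q$ of length $m$ consists of non-negative rationals $q_1,\dots,q_m$ and $q_A$,
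almost all zero. Its \emph{potential} is
\begin{equation}
\label{eq:potential}
  Q(\vec t) := \sum_{i=1}^m q_i\, \rk(t_i) + \sum_A q_A \log A(\vec t).
\end{equation}
\end{definition}

Every term of~\eqref{eq:potential} is non-negative, so deleting terms never increases a potential.
Entries of an annotation carry the matching lower-case letter, and entries left unspecified are
zero. The zero annotation is $\varnothing$. Linear combinations are formed entrywise, and $Q \pm K$
changes the coefficient of $\log 2=1$ by $\pm K$, provided it stays non-negative.

An annotation $Q$ for a typing context $\Gamma$ is one for its tree variables, and $Q(\sigma)$ is its
potential at their values under $\sigma$. A value $v$ that is not a tree carries only the constant
terms, that is, $Q(v) := \sum_c q_{(\vec 0,c)}\log c$. In~\cite{HLMOZ}, $Q(\sigma)$ and $Q(v)$ are
written $\Phi(\sigma;\Gamma|Q)$ and $\Phi(v|Q)$. We write $Q \setminus x$ for $Q$ without the terms
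that mention the variable $x$.

Next we name the coefficient constraints that~\cite{HLMOZ} uses for matching and sharing.

\begin{definition}
\label{d:subst}
Let $i \leqslant m$ and $\vec a \in \N^m$. For $Q$ of length $m+1$, set $Q^{\leaf} := P+q_{m+1}$ and
$Q^{\node} := R$, where $P$ and $R$ have lengths $m$ and $m+2$, and
\begin{gather*}
  p_i=r_i=q_i, \qquad
  p_{(\vec a,c)}=\sum_{a+b=c} q_{(\vec a,a,b)}, \qquad
  r_{(\vec a,a,a,b)}=q_{(\vec a,a,b)}, \\
  r_{m+1}=r_{m+2}=r_{(\vec 0,1,0,0)}=r_{(\vec 0,0,1,0)}=q_{m+1}.
\end{gather*}
For $Q$ of length $m+2$, let $\share Q$ be the annotation $S$ of length $m+1$ with
\[
  s_i=q_i, \qquad s_{m+1}=q_{m+1}+q_{m+2}, \qquad
  s_{(\vec a,a,b)}=\sum_{a'+a''=a} q_{(\vec a,a',a'',b)}.
\]
\end{definition}

\begin{lemma}
\label{l:subst}
For annotations $Q$ of the appropriate lengths,
\[
  Q(\vec t,\leaf)=Q^{\leaf}(\vec t), \qquad
  Q(\vec t,(u,d,u'))=Q^{\node}(\vec t,u,u'), \qquad
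  Q(\vec t,u,u)=(\share Q)(\vec t,u).
\]
\end{lemma}
\begin{proof}
Insert into~\eqref{eq:potential}, respectively, the equations $|\leaf|=\rk(\leaf)=1$, the
equations~\eqref{eq:rank}, and $a'|u|+a''|u|=(a'+a'')|u|$. Collecting like terms gives the
coefficients listed in Definition~\ref{d:subst}.
\end{proof}

\section{Soundness of Logarithmic Amortised Resource Analysis}
\label{s:system}

Judgements have the form $\tj{\Gamma}{Q}{e}{\alpha}{Q'}$, where $\kappa \in \{0,1\}$ is the price of
a call. Thus $\vdash_1$ is the ordinary judgement of~\cite{HLMOZ} and $\vdash_0$ is the cost-free
one. Likewise, each function $f \colon \vec\alpha \to \beta$ has a set $\FS_1(f)$ of ordinary and a
set $\FS_0(f)$ of cost-free \emph{signatures} $P \to P'$, which annotate its arguments and its
result. Figure~\ref{f:rules} lists the rules. It remains to state the side conditions of the two
rules for \textsf{let}.

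\begin{figure}[t]
\small
\begin{gather*}
  \frac{}{\tj{x{:}\alpha}{Q}{x}{\alpha}{Q}}\ \rl{var}
  \qquad
  \frac{}{\tj{x_1{:}\alpha,x_2{:}\alpha}{Q}{x_1 \circ x_2}{\Bool}{Q}}\ \rl{cmp}
  \\[2ex]
  \frac{}{\tj{\varnothing}{Q^{\leaf}}{\leaf}{\T}{Q}}\ \rl{leaf}
  \qquad
  \frac{}{\tj{x_1{:}\T,x_2{:}\Base,x_3{:}\T}{Q^{\node}}{(x_1,x_2,x_3)}{\T}{Q}}\ \rl{node}
  \\[2ex]
  \frac{\tj{\Gamma}{Q}{e_1}{\alpha}{Q'} \qquad \tj{\Gamma}{Q}{e_2}{\alpha}{Q'}}
       {\tj{\Gamma,x{:}\Bool}{Q}{\Ite}{\alpha}{Q'}}\ \rl{ite}
  \\[2ex]
  \frac{\tj{\Gamma}{Q^{\leaf}}{e_1}{\alpha}{Q'} \qquad
        \tj{\Gamma,x_1{:}\T,x_2{:}\Base,x_3{:}\T}{Q^{\node}}{e_2}{\alpha}{Q'}}
       {\tj{\Gamma,x{:}\T}{Q}{\Match}{\alpha}{Q'}}\ \rl{match}
  \\[2ex]
  \frac{\tj{\Gamma,x{:}\alpha,y{:}\alpha}{Q}{e[x,y]}{\beta}{Q'}}
       {\tj{\Gamma,z{:}\alpha}{\share Q}{e[z,z]}{\beta}{Q'}}\ \rl{share}
  \qquad
  \frac{\tj{\Gamma}{Q \setminus x}{e}{\beta}{Q'}}
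       {\tj{\Gamma,x{:}\alpha}{Q}{e}{\beta}{Q'}}\ \rl{w:var}
  \\[2ex]
  \frac{\tj{\Gamma}{P}{e}{\alpha}{P'} \qquad P \preceq Q \qquad Q' \preceq P'}
       {\tj{\Gamma}{Q}{e}{\alpha}{Q'}}\ \rl{w}
  \qquad
  \frac{\tj{\Gamma}{Q}{e}{\alpha}{Q'}}
       {\tj{\Gamma}{Q+K}{e}{\alpha}{Q'+K}}\ \rl{shift}
  \\[2ex]
  \frac{(P_i \to P'_i) \in \FS_{\kappa_i}(f) \quad (1 \leqslant i \leqslant n) \qquad
        \sum_i K_i\kappa_i \geqslant \kappa}
       {\tj{\vec x{:}\vec\alpha}{\sum_i K_iP_i}{f(\vec x)}{\beta}{(\sum_i K_iP'_i)-\kappa}}\ \rl{app}
  \\[2ex]
  \frac{\tj{\Gamma}{P}{e_1}{\alpha}{\varnothing} \qquad
        \tj{\Delta,x{:}\alpha}{R}{e_2}{\beta}{Q'} \qquad \alpha \neq \T}
       {\tj{\Gamma,\Delta}{Q}{\Let{x}{e_1}{e_2}}{\beta}{Q'}}\ \rl{let:gen}
  \\[2ex]
  \frac{\begin{array}{c}
          \tj{\Gamma}{P}{e_1}{\T}{P'} \qquad \tj{\Delta,x{:}\T}{R}{e_2}{\beta}{Q'} \\[.5ex]
          \tj[0]{\Gamma}{P^{\vec b,B}}{e_1}{\T}{r_{\vec b,B}\log B}
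          \quad \text{for all active } (\vec b,B)
        \end{array}}
       {\tj{\Gamma,\Delta}{Q}{\Let{x}{e_1}{e_2}}{\beta}{Q'}}\ \rl{let:T}
\end{gather*}
Here $K$ and $K_i$ are non-negative rationals, and $P \preceq Q$ means that the potential of $P$ is at
most that of $Q$ on all arguments. In \rl{share}, $\share Q$ stands for $Q$ if $\alpha \neq \T$. The
annotation $r \log B$ has the single entry $r$, at index $B$.
\caption{The Type System}
\label{f:rules}
\end{figure}

In \rl{let:gen}, $P$ consists of the terms of $Q$ that mention no variable of $\Delta$, and $R$ of
those that mention some variable of $\Delta$ but none of $\Gamma$.

In \rl{let:T}, let $\Gamma$ and $\Delta$ have $m$ and $k$ tree variables. We single out the part
$\vec b \in \N^k$ of an index that belongs to $\Delta$, writing
$q_{\vec b,A} := q_{(\vec a,\vec b,c)}$ for $A=(\vec a,c) \in \N^{m+1}$ and
$r_{\vec b,B} := r_{(\vec b,a,c)}$ for $B=(a,c) \in \N^2$. From now on the letters $\vec b$, $A$ and $B$
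range over \emph{non-zero} vectors. A pair $(\vec b,B)$ is \emph{active} if $r_{\vec b,B}>0$. The
annotations $P^{\vec b,B}$ have no rank terms and are $\varnothing$ for inactive pairs. For all
$i \leqslant m$, $j \leqslant k$ and all $\vec b,A,B$, the rule requires
\begin{gather}
  p_i=q_i, \qquad p_A=q_{\vec 0,A}, \qquad p'_1=r_{k+1}, \qquad p'_B=r_{\vec 0,B},
  \tag{L1}\label{L1} \\
  r_j=q_{m+j}, \qquad r_{\vec b,\vec 0}=q_{\vec b,\vec 0},
  \tag{L2}\label{L2} \\
  q_{\vec b,A} \geqslant \textstyle\sum_B p^{\vec b,B}_A,
  \tag{L3}\label{L3} \\
  \textstyle\sum_A p^{\vec b,B}_A \geqslant r_{\vec b,B}.
  \tag{L4}\label{L4}
\end{gather}

\begin{definition}
A program is \emph{well-typed} if $\tj{\vec y{:}\vec\alpha}{P}{e}{\beta}{P'}$ is derivable for every
definition $f(\vec y)=e$, every $\kappa \in \{0,1\}$ and every $(P \to P') \in \FS_\kappa(f)$.
\end{definition}

The proof in~\cite{HLMOZ} uses the hypothesis of well-typedness in this same sense, for both kinds
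of signature.

\begin{remark}
\label{r:faithful}
Every judgement derivable in~\cite{HLMOZ} is derivable here. Apart from notation, the differences
are the following.
\begin{enumerate}
\item The original \rl{let:T} has cost-free premises for inactive pairs too, has equality
  in~\eqref{L3}, and demands in addition that
  \begin{equation}
    p^{\vec b,B}_A=0 \quad\text{or}\quad p^{\vec b,B}_A \geqslant r_{\vec b,B}.
    \tag{L5}\label{L5}
  \end{equation}
  Forgetting~\eqref{L5} and the inactive premises gives an instance of our rule.
\item The original \rl{app} is the case $n=2$, $K_1=\kappa_1=1$, $\kappa_2=0$. Our form also covers
  the empty cost-free signature and the non-negative combinations of cost-free signatures
  that~\cite{HLMOZ} admits, so these need not be listed in $\FS_0$.
\item The original constraints for \rl{leaf} and \rl{node} are Definition~\ref{d:subst} with $m=0$,
  up to the coefficient of $\log 1=0$ in \rl{leaf}, which \rl{w} can adjust.
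\item In~\cite{HLMOZ} the zero vector is also an index, naming the zero function. Its entries can be
  erased, as they affect no other entry. Here we read the sum in~\eqref{L4} as running over
  non-zero indices, which is necessary for the theorem to hold (Section~\ref{s:linear}).
\end{enumerate}
\end{remark}

The next lemma is all the analysis we need.

\begin{lemma}
\label{l:lift}
Let $z_1,\dots,z_n,y>0$, let $p_1,\dots,p_n,r \geqslant 0$ and let $s \geqslant 1$. If
$\sum_i p_i \geqslant r$ and $\sum_i p_i \log z_i \geqslant r \log y$, then
$\sum_i p_i \log(z_i+s) \geqslant r \log(y+s)$.
\end{lemma}
\begin{proof}
Put $\lambda := y/(y+s) \in (0,1)$ and
$\mu := \log(y+s)-\lambda\log y \geqslant (1-\lambda)\log(y+s) \geqslant 0$. By concavity of the
logarithm,
\[
  \log\frac{z_i+s}{y+s}
  = \log\Bigl(\lambda\cdot\frac{z_i}{y}+(1-\lambda)\cdot 1\Bigr)
  \geqslant \lambda\log\frac{z_i}{y},
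\]
that is, $\log(z_i+s) \geqslant \lambda\log z_i+\mu$. Hence
\[
  \sum_i p_i\log(z_i+s)
  \geqslant \lambda\sum_i p_i\log z_i+\mu\sum_i p_i
  \geqslant \lambda r\log y+\mu r
  = r\log(y+s). \qedhere
\]
\end{proof}

By Remark~\ref{r:faithful}, the cases $\kappa=1$ and $\kappa=0$ of the following statement contain
the two assertions of the Soundness Theorem of~\cite{HLMOZ}.

\begin{theorem}[Soundness Theorem]
\label{t:sound}
For a well-typed program, $\tj{\Gamma}{Q}{e}{\alpha}{Q'}$ and $\eval{\sigma}{\ell}{e}{v}$ imply
\[
  Q(\sigma)-Q'(v) \geqslant \kappa\ell .
\]
\end{theorem}
\begin{proof}
Call the left-hand side the \emph{drop} of the judgement. We argue for both values of $\kappa$ at
once, by lexicographic induction on $\ell$ and the height of the typing derivation. Thus the
induction hypothesis applies to any premise of the last rule with an evaluation of cost at most
$\ell$, and to any derivable judgement with an evaluation of cost less than $\ell$. Since erasing
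annotations leaves an ordinary simple typing, all values have their expected types. In each case we
use the notation of the last rule.

\smallskip
\emph{Case} \rl{var}, \rl{cmp}, \rl{leaf}, \rl{node}. Here $\ell=0$. The drop is zero for \rl{var},
and also for \rl{leaf} and \rl{node} by Lemma~\ref{l:subst}. It is non-negative for \rl{cmp}, because
a Boolean retains only the constant terms.

\smallskip
\emph{Case} \rl{ite}, \rl{match}, \rl{share}, \rl{w:var}, \rl{w}, \rl{shift}. The expression of one
premise evaluates to the same $v$ at the same cost $\ell$. For \rl{ite} and \rl{match} it is the
selected branch, with any pattern variables bound to the components of $x\sigma$. For \rl{share} it is
$e[x,y]$, with $x$ and $y$ bound to $z\sigma$. Otherwise it is $e$ itself. The drop of this premise is
at least $\kappa\ell$ by induction. The conclusion has the same drop for \rl{ite} and \rl{shift}, and
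by Lemma~\ref{l:subst} also for \rl{match} and \rl{share}. Its drop is at least as large for
\rl{w:var}, which adds terms to the input, and for \rl{w}, by the side conditions.

\smallskip
\emph{Case} \rl{app}. On the arguments $\vec x\sigma$, the body of $f$ evaluates to $v$ at cost
$\ell-1 \geqslant 0$. Well-typedness and the induction hypothesis give
$P_i(\sigma)-P'_i(v) \geqslant \kappa_i(\ell-1)$. So the drop is at least
$\sum_i K_i\kappa_i(\ell-1)+\kappa \geqslant \kappa\ell$.

\smallskip
\emph{Case} \rl{let:gen}, \rl{let:T}. We have $\eval{\sigma}{\ell_1}{e_1}{w}$ and
$\eval{\sigma'}{\ell_2}{e_2}{v}$, where $\sigma'=\sigma[x \mapsto w]$ and $\ell=\ell_1+\ell_2$. Put
$P' := \varnothing$ for \rl{let:gen}. By induction, $P(\sigma)-P'(w) \geqslant \kappa\ell_1$ and
$R(\sigma')-Q'(v) \geqslant \kappa\ell_2$. The claim is the sum of these two inequalities and
\begin{equation}
\label{eq:frame}
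  Q(\sigma)-P(\sigma) \geqslant R(\sigma')-P'(w),
\end{equation}
which remains to be shown. For \rl{let:gen} it holds because $P$ and $R$ are disjoint parts of $Q$.

For \rl{let:T}, let $\vec t$ and $\vec u$ be the trees that $\sigma$ assigns to $\Gamma$ and $\Delta$.
By~\eqref{L1}, the two sides of~\eqref{eq:frame} consist of those terms of $Q(\sigma)$ and of
$R(\sigma')$ that mention $\Delta$. By~\eqref{L2}, the terms $\rk(u_j)$ and $\log\sum_j b_j|u_j|$
cancel. We compare the remaining terms separately for each $\vec b$, putting
$s := \sum_j b_j|u_j| \geqslant 1$. For every $B$ we have
\[
  \sum_A p^{\vec b,B}_A \log A(\vec t) \geqslant r_{\vec b,B}\log B(w).
\]
Indeed, for an active pair this is the induction hypothesis for the cost-free premise, and otherwise
both sides vanish. By~\eqref{L4}, Lemma~\ref{l:lift} applies to these inequalities. Using
first~\eqref{L3} and then the lemma, we obtain
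\[
  \sum_A q_{\vec b,A}\log\bigl(A(\vec t)+s\bigr)
  \geqslant \sum_B\sum_A p^{\vec b,B}_A\log\bigl(A(\vec t)+s\bigr)
  \geqslant \sum_B r_{\vec b,B}\log\bigl(B(w)+s\bigr).
\]
Summing over $\vec b$ gives~\eqref{eq:frame}.
\end{proof}

\section{Linearity of the Side Conditions}
\label{s:linear}

This section is not needed for the proof. It records what the proof says about the rule \rl{let:T}.

\emph{The disjunction is superfluous.}
Condition~\eqref{L5} is not convex: for $r_{\vec b,B}=1$ it accepts the coefficient pairs $(1,0)$ and
$(0,1)$, but rejects their midpoint. By Theorem~\ref{t:sound} it can be deleted from the original
rule, whose side conditions then form a conjunction of linear equations and inequalities.

\begin{example}
Take $\Gamma=y{:}\T$, $\Delta=z{:}\T$ and $e_1=y$. Since
$\frac12\log|y|+\frac12\log(4|y|)=\log(2|y|)$, the rules \rl{var} and \rl{w} supply a cost-free
premise with which \rl{let:T} converts
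\[
  \tfrac12\log(|y|+|z|)+\tfrac12\log(4|y|+|z|)
  \qquad\text{into}\qquad \log(2|x|+|z|).
\]
This instance violates~\eqref{L5}. So the rule gains instances; we do not claim that more programs
become typable.
\end{example}

\emph{The sum condition is necessary.}
Divide the conclusion of Lemma~\ref{l:lift} by $\log s$ and let $s \to \infty$. This gives
$\sum_i p_i \geqslant r$. Hence an inequality $\sum_i p_i\log z_i \geqslant r\log y$ lifts to all
$s \geqslant 1$ \emph{if and only if} $\sum_i p_i \geqslant r$.

\emph{The zero vector must not be counted.}
The sum in~\eqref{L4} is printed in~\cite{HLMOZ} without an explicit range. Suppose that it included
the zero vector, with the convention $\log 0=0$ used there. By \rl{leaf} and \rl{w}, the expression
$\leaf$ has a cost-free typing from $1\cdot\log 0$ to $1\cdot\log 1$. Take $\Gamma$ empty,
$\Delta=y{:}\T$, $\vec b=(1)$ and $B=(0,1)$. All side conditions, including~\eqref{L5}, would then hold
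with $Q=\varnothing$ and $R=\log(|y|+1)$. Thus $\Let{x}{\leaf}{y}$ would turn potential $0$ into
potential $\log(|y|+1)>0$. The reading adopted in Remark~\ref{r:faithful} is also the one required
by the original proof, whose lemma assumes positive arguments.

\section{Related Work}
\label{s:related}

The language, the potentials, the type system and the statement of soundness are due to Hofmann et
al.~\cite{HLMOZ}. So is the plan of treating \textsf{let} by lifting the cost-free premises and
summing them, which adapts the multivariate polynomial analysis of~\cite{HAH12}. An earlier note by
Hofmann and Moser~\cite{HM18}, corrected in~\cite{HLMOZ}, infers the lifting from monotonicity and
states no condition on the sum of the coefficients. Section~\ref{s:linear} shows that such a
condition is needed.

Leutgeb, Moser and Zuleger automated the analysis~\cite{LMZ21} and extended it to probabilistic
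programs~\cite{LMZ22}. Walch, Moser, Schoenmakers and Zuleger~\cite{WMSZ26} give declarative rules
for arbitrary potential functions, in which construction and matching are expressed by substitution
identities. These identities, and the implication that lifts cost-free bounds to mixed terms, are
premises of their rules. To pass from such rules to Theorem~\ref{t:sound}, one still has to derive
those premises from the coefficient constraints, as we do in Lemmas~\ref{l:subst} and~\ref{l:lift}
and in the proof of~\eqref{eq:frame}. This comparison concerns the declarative rules
of~\cite{WMSZ26}, and not the constraints by which that paper instantiates them.

The tools we use are classical. For $\sum_i p_i=r>0$, Lemma~\ref{l:lift} follows from the
superadditivity of the weighted geometric mean, a form of H\"older's inequality also known as
Mahler's inequality~\cite[Chapter~II]{HLP}. Our proof of it is the usual supporting-line argument.
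Induction on a bound for the calls is a standard device in soundness proofs for recursive
procedures, cf.~\cite{Nipkow02}. Our contribution is to observe that the supporting-line argument
settles the rule \rl{let:T} from its linear conditions alone, and to give the resulting short proof
in full.

\section{Conclusion}
\label{s:conclusion}

We have proved the soundness theorem of~\cite{HLMOZ}, with and without costs, from substitution
identities and one application of concavity. The proof shows that the disjunctive constraint for
\textsf{let} can be dropped, and that the constraint on the sum of the coefficients is exactly what
lifting requires. Like the original, the theorem concerns terminating evaluations. We have not
measured the effect of the simpler constraints on type inference.

\end{document}
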